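\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathrm K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\br}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\title{Precise deviations for counting statistics of the Ginibre ensemble\\ in smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of Ginibre points in the dilate $r\Omega$ of an arbitrary smooth bounded domain. We prove mod-phi convergence, with a limiting function that depends on $\Omega$ only through its Euler characteristic. More strongly, we expand the cumulant generating function to all orders, uniformly for arguments as large as $r^{2-\delta}$. This gives the probability of a deviation of size up to $r^{2-\delta}$ within a factor $1+o(1)$. The proof rests on a Bohr--Sommerfeld rule for the individual eigenvalues of the Toeplitz operator of the domain, including the exponentially small ones. Mod-phi convergence and the cubic Jancovici--Lebowitz--Manificat law are also obtained for every Landau level.
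\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

The infinite Ginibre ensemble $\xi$ is the determinantal process on $\C$ with kernel $e^{w\bar v}$ with respect to $d\mu=\pi^{-1}e^{-|w|^2}dm$, where $m$ is Lebesgue measure. It describes the bulk of a planar Coulomb gas at $\beta=2$, and also fermions filling the lowest Landau level. Its charge fluctuations are a boundary effect. For a disk $D_r$ of radius $r$, Jancovici, Lebowitz and Manificat \cite{JLM} predicted, among other regimes, that
\begin{equation}\label{JLM}
-\log\Prob[\xi(D_r)-r^2\ge xr^\gamma]\sim \tfrac16x^3r^{3\gamma-2},\qquad x>0,\quad 1<\gamma<2 .
\end{equation}
Fenzl and Lambert \cite{FL} proved these predictions for all Landau levels. Their main theorem is the mod-phi convergence of disk counts, which gives deviation probabilities within a factor $1+o(1)$ up to the scale $r$. It relies on the independence of the moduli of the points \cite{Ko}, and hence on rotation invariance. They remark that mod-phi convergence for general sets seems out of reach, since the known asymptotics do not control the growth of the cumulants.

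We remove the symmetry assumption and, at the same time, go far beyond the scale $r$. Let $\Omega\subset\C$ be a bounded open set with $C^\infty$ boundary, Euler characteristic $\chi$ and boundary curvature $\kappa$. Set
\[
A=\frac{r^2|\Omega|}{\pi},\qquad \rho=\frac{r|\partial\Omega|}{2\pi},\qquad W=\frac{|\partial\Omega|}{4\pi^2}\int_{\partial\Omega}\kappa^2,\qquad \Xi_r=\xi(r\Omega)-A .
\]
Thus $\Xi_r$ is centred, and $\rho$ is the radius of the disk with the same perimeter as $r\Omega$. The following is a special case of our results. The functions $I$ and $\psi$ do not depend on $\Omega$ and are defined in \eqref{mj}.

\begin{proposition}\label{intro}
Let $A+t\in\Z$ and $y=t/\rho$. If $r^{1/2}\ll t\ll r^{6/5}$, then
\[
\Prob[\Xi_r\ge t]=e^{-\rho I(y)}\sqrt{\frac{I''(y)}{2\pi\rho}}\;\frac{\psi(I'(y))^{\chi}}{1-e^{-I'(y)}}\,(1+o(1)),
\]
and this formula fails for every $\Omega$ when $t\asymp r^{6/5}$. If $r\ll t\le r^{2-\delta}$ for some $\delta>0$, then $-\log\Prob[\Xi_r\ge t]\sim t^3/(6\rho^2)$.
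\end{proposition}

For disks, the crossover at scale $r$ was also found in \cite{LG}, and the case $\gamma=2$ is due to Shirai \cite{Sh}. Charlier \cite{Ch} and Charlier--Lenells \cite{CL} expanded the cumulant generating function up to order $1/r$, for bounded arguments and in more general radial models.

For general domains, the leading term of the cumulant generating function at a fixed argument follows from the two-term Szeg\H{o} formulas of Oldfield \cite{Ol}, Charles--Estienne \cite{CE} and Leschke--Sobolev--Spitzer \cite{LSS}; see also \cite{Ap}. These have an error $o(r)$, whereas mod-phi convergence requires $o(1)$. Each fixed cumulant is expanded to all orders in \cite{CE}, and the variance for general potentials is treated in \cite{MMO}. On the spectral side, Halvdansson \cite{Ha} conjectured an error function profile, with error $O(1/r)$, for the eigenvalues of the associated localization operator. Camper and Guan \cite{CG} recently disproved this rate for some rough sets, and proved the profile without a rate for $C^2$ domains. Kulikov \cite{Ku} determined the order of magnitude of $\log(1-\lambda_k)$ for the eigenvalues $\lambda_k$ near $1$ of a square. We know of no earlier result for non-radial domains which gives mod-phi convergence, the constant in \eqref{JLM}, or the relative size of exponentially small eigenvalues up to a factor $1+o(1)$ in the range considered here.

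Our method is to replace the Toeplitz operator of $r\Omega$ by a singular integral operator on its boundary, and to diagonalise the latter by a WKB construction. Several ingredients are borrowed. Green's formula is used to pass from planar to contour integrals in \cite{BBLM}, and WKB-type quasi-modes in weighted Bergman spaces appear in \cite{HW}. We also use the Cornish--Fisher expansion \cite{CF} and the near self-adjointness of the Cauchy kernel \cite{KS}. The main new point is that the WKB phases are real up to a small error, even for exponentially small eigenvalues. The quasi-modes therefore form a basis, and no eigenvalue is missed.

\subsection{Background and notation}

\paragraph{Notation.} We write $\ang x=1+|x|$. The standard Gaussian density is $\varphi$, its upper tail is $\Phi$, and $G=\log(\Phi/(1-\Phi))$. Constants may depend on $\Omega$ and on the fixed parameters. They are uniform over families of domains whose boundary curves are bounded in $C^\infty$, satisfy a common chord-arc bound, and have lengths and mutual distances bounded below.

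\paragraph{Determinantal point processes.} Let $P$ be the projection of $L^2(\mu)$ onto the Fock space $\mathcal F$ of entire functions. For a bounded open set $D$, the operator $T_D=P1_DP$ on $\mathcal F$ has trace $|D|/\pi$ and eigenvalues $1>\lambda_1\ge\lambda_2\ge\dots>0$. The variable $\xi(D)$ is distributed as a sum of independent Bernoulli variables with parameters $\lambda_k$ \cite{HKPV}. Hence, for $D=r\Omega$ and $|\Im z|<\pi$,
\[
F_r(z):=\log\E e^{z\Xi_r}=\sum_k f_z(\lambda_k),\qquad f_z(p)=\log\bigl(1+p(e^z-1)\bigr)-pz .
\]
Note that $f_z(1-p)=f_{-z}(p)$. The eigenvalues increase with $D$, and for a disk of radius $R$ they equal $\Prob[\mathrm{Poisson}(R^2)\ge k]$. Comparison with a disk containing $r\Omega$ gives
\begin{equation}\label{sqrt}
\textstyle\sum_k\sqrt{\lambda_k}=O(\rho^2).
\end{equation}

\paragraph{Mod-phi convergence.} Following \cite{FMN,FL}, we say that $\Xi_r$ converges in the mod-phi sense at speed $\rho$, with cumulant generating function $\Lambda$, if $\exp(F_r-\rho\Lambda)$ converges locally uniformly in the strip $|\Im z|<\pi$. The limit is called the limiting function. We define
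\begin{equation}\label{mj}
m_j(z)=\int_\R f_z(\Phi(\zeta))\,\zeta^j\,d\zeta,\qquad \Lambda=m_0,\qquad \psi=e^{m_1/3},\qquad I(y)=\sup_{z\in\R}\bigl(zy-\Lambda(z)\bigr).
\end{equation}
Then $m_j(-z)=(-1)^jm_j(z)$.

\subsection{Main results}

\begin{theorem}\label{main}
There are real polynomials $P_j$ of degree at most $j$, depending only on $\Omega$, with
\[
P_0=1,\qquad P_1(\zeta)=\frac{\chi\zeta}3,\qquad P_2(\zeta)=-\frac{W(3\zeta^2+2)}{72},
\]
such that the following holds. For all $\delta\in(0,1)$ and $M\ge0$, uniformly for $|\Re z|\le r^{2-\delta}$ and $|\Im z|\le\pi-\delta$,
\[
F_r(z)=F_{r,M}(z)+O\bigl(\rho^{-M}\ang z^{(M+4)/2}\bigr),\qquad F_{r,M}(z):=\sum_{j=0}^M\rho^{1-j}\int_\R f_z(\Phi(\zeta))P_j(\zeta)\,d\zeta .
\]
In particular, $\Xi_r$ converges in the mod-phi sense at speed $\rho$, with cumulant generating function $\Lambda$ and limiting function $\psi^\chi$.
\end{theorem}

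For a disk, the first three terms agree with those of \cite{Ch} after integration by parts.\footnote{The limiting function printed in the arXiv version of \cite{FL} is different. The term $x^2\Phi'/2$ in the correction $\Psi$ there, which comes from expanding $(k-R)/\sqrt k$, should carry a minus sign.} Theorem~\ref{main} is deduced from a quantization rule for the individual eigenvalues. Define
\[
\zeta_k=\Phi^{-1}(\lambda_k),\qquad x_k=\frac{k-\frac12-A}{\rho}.
\]

\begin{theorem}\label{BS}
Suppose that $\Omega$ is a Jordan domain. There are real polynomials $Q_j$ of degree at most $j+1$, whose coefficients are boundary integrals of polynomials in the curvature and its derivatives (with $\Omega$ scaled to perimeter $2\pi$), such that the following holds. For all $\delta\in(0,1)$ and $M\ge0$, uniformly for $|k-A|\le r^{2-\delta}$, we have $\zeta_k=x_k+O(\ang{x_k}^2/\rho)$ and
\[
k-\tfrac12=\mathcal N_M(\zeta_k)+O\bigl(\rho^{-M}\ang{\zeta_k}^{M+2}\bigr),\qquad \mathcal N_M(\zeta):=A+\sum_{j=0}^M\rho^{1-j}Q_j(\zeta).
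\]
The first polynomials are $Q_0=\zeta$, $Q_1=(\zeta^2-1)/6$ and $Q_2=-W(\zeta^3+2\zeta)/72$.
\end{theorem}

For large $M$, this determines both $\lambda_k$ and $1-\lambda_k$ with relative error smaller than any given power of $1/r$.

\section{Applications}

\subsection{Precise deviations}

\begin{theorem}\label{dev}
Fix $\delta\in(0,1)$ and $M\ge8/\delta$. Let $A+t\in\Z$ and $y=t/\rho$, and put
\[
I_r(t)=\sup\bigl\{zt-F_{r,M}(z):z\in\R,\ |z|\le r^{2-\delta}\bigr\}.
\]
Uniformly for $|t|\le r^{2-\delta}$,
\begin{equation}\label{point}
\Prob[\Xi_r=t]=\sqrt{\frac{I''(y)}{2\pi\rho}}\;e^{-I_r(t)}\,(1+o(1)).
\end{equation}
If moreover $t/\sqrt r\to+\infty$, then $\Prob[\Xi_r\ge t]\sim\Prob[\Xi_r=t]/(1-e^{-I'(y)})$. The exponent has the following properties.
\begin{enumerate}
\item[(i)] If $t=O(r^{6/5})$, then
$\displaystyle I_r(t)=\rho I(y)-\chi\log\psi(I'(y))+\Bigl(\frac W{360}+\frac{\chi^2}{72}\Bigr)\frac{|y|^5}\rho+o(1)$.
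\item[(ii)] If $|t|/r\to\infty$, then $I_r(t)\sim|t|^3/(6\rho^2)$.
\end{enumerate}
\end{theorem}

Since $W>0$, this implies Proposition~\ref{intro}. Thus the fluctuations see only the perimeter and the topology of $\Omega$ below the scale $r^{6/5}$, and the bending energy $W$ becomes visible exactly at that scale.

\subsection{Finite matrices and the plunge profile}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] If $\overline\Omega$ lies in the open unit disk and $r=\sqrt n$, then Theorems~\ref{main} and~\ref{dev} also hold when $\xi$ is the eigenvalue process of the $n\times n$ Ginibre matrix.
\item[(ii)] If $\Omega$ is a Jordan domain, then $\sup_k|\lambda_k-\Phi((k-A)/\rho)|=O(1/r)$.
\end{enumerate}
\end{corollary}

Part (ii) is Halvdansson's conjecture (see \cite[Conjecture 1.1]{CG}) for smooth Jordan domains, written in the normalisation of the Fock space.

\subsection{Ginibre-type ensembles}

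The Landau level $\alpha\in\{0,1,2,\dots\}$ corresponds to the process $\xi_\alpha$ with kernel $L_\alpha(|w-v|^2)e^{w\bar v}$, where $L_\alpha$ is the Laguerre polynomial. Let $\Xi^{(\alpha)}_r=\xi_\alpha(r\Omega)-A$. As in \cite{FL}, let $\Phi_\alpha$ be the upper tail of the position in the $\alpha$-th state of the harmonic oscillator. This is the probability law with characteristic function $L_\alpha(s^2)e^{-s^2/2}$. Set
\[
\Upsilon_\alpha(x)=\frac1{2\pi}\int_\R e^{ixs-s^2/2}\Bigl(\alpha L_\alpha(s^2)+L_\alpha'(s^2)-\frac{s^2}6L_\alpha(s^2)\Bigr)ds .
\]

\begin{theorem}\label{landau}
For every $\alpha$, locally uniformly in $|\Im z|<\pi$,
\[
\log\E e^{z\Xi_r^{(\alpha)}}=\rho\int_\R f_z(\Phi_\alpha(x))\,dx+\chi\int_\R f_z'(\Phi_\alpha(x))\Upsilon_\alpha(x)\,dx+O(1/r).
\]
Moreover, $-\log\Prob[\pm\Xi_r^{(\alpha)}\ge t]\sim t^3/(6\rho^2)$ whenever $r\ll t\le r^{2-\delta}$.
\end{theorem}

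\subsection{Summary and conclusions}

For a general smooth domain, we obtain the deviation probabilities in the following ranges.
\begin{center}
\begin{tabular}{c|c|c}
Range & Precision & Geometry involved\\\hline
$|t|\ll r^{6/5}$ & factor $1+o(1)$ & perimeter and $\chi$\\
$|t|\le r^{2-\delta}$ & factor $1+o(1)$ & finitely many curvature integrals\\
$r\ll|t|\le r^{2-\delta}$, any Landau level & logarithmic & perimeter
\end{tabular}
\end{center}
We do not treat deviations of order $r^2$ or larger, boundaries with corners, or the hyperbolic ensembles of \cite{FL}.

\section{Proofs of main results}

\subsection{Edgeworth integrals}

For $Y\le\infty$, write
\[
\br{g}_Y=\frac i{2\pi}\int_{-Y}^Y\frac{g(s)\,ds}{s+i0},\qquad J_Y(x,R)=\br{e^{ixs-s^2/2+R(s)}}_Y,\qquad \|R\|=\sup_{|s|\le Y}\frac{|R(s)|}{|s|(\ang x+|s|)},
\]
where $R$ is holomorphic on the disk $|s|\le Y$. We omit $Y$ when it is infinite. Then $J(x,0)=\Phi(x)$.

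\begin{lemma}\label{edge}
There are $\eta,C_0>0$ such that the following holds for all real $x$.
\begin{enumerate}
\item[(i)] $G$ is holomorphic in $|\zeta-x|<\eta\ang x$, where $G'(\zeta)=G'(x)(1+O(|\zeta-x|/\ang x))$ and $-G'(x)\asymp\ang x$.
\item[(ii)] Let $Y\ge C_0\ang x$. On the ball $\|R\|<\eta$, the function $\log(J_Y/(1-J_Y))$ has a holomorphic branch of size $O(\ang x^2)$. Moreover $J_Y=\Phi(Z_Y)$, where $Z_Y=O(\ang x)$ is holomorphic in $R$ and real at $R=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that, given $\tau>0$, if $\eta$ is small and $C_0$ is large, then $\log(J_Y/(1-J_Y))$ has a holomorphic branch which is real at $R=0$ and lies within $\tau\ang x^2$ of $G(x)$. The residue theorem gives $1-J_Y(x,R)=J_Y(-x,R(-\,\cdot))$, so we may assume $x\ge0$. For $x$ in a bounded interval, the claim follows by dominated convergence.

Let $x$ be large and $C_0\ge12$, and put $H(s)=ixs-s^2/2+R(s)$. Cauchy's estimates give $R'=O(\eta(x+|s|))$ and $R''=O(\eta)$ for $|s|\le Y/2$. By Rouch\'e's theorem, $H$ has a critical point $s_0=ix+O(\eta x)$, holomorphic in $R$, and $H(s_0)=-x^2/2+O(\eta x^2)$. Lift the part $|\Re s|\le Y/3$ of the contour to the height $\Im s_0$. On the lifted segment,
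\[
H(s_0+u)=H(s_0)-\tfrac12u^2(1+O(\eta)),\qquad (s_0+u)^{-1}=s_0^{-1}(1+O(|u|/x)).
\]
On the rest of the contour, $\Re H\le-(\Re s)^2/3\le-5x^2$. Therefore
\[
J_Y=\frac{e^{H(s_0)}}{\sqrt{2\pi}\,x}\bigl(1+O(\eta+x^{-1})\bigr),
\]
which proves the claim.

Apply the claim with $\tau=1$, $Y=\infty$ and $R(s)=i(\zeta-x)s$. It shows that $G(\zeta)-G(x)$ is holomorphic and $O(\ang x^2)$ on a disk of radius comparable to $\ang x$. Since $-G'=\varphi/(\Phi(1-\Phi))\asymp\ang x$ on $\R$, Cauchy's estimates give (i). Consequently $G$ has a holomorphic inverse on a disk of radius $c\ang x^2$ about $G(x)$. Applying the claim with $\tau<c$ gives (ii).
\end{proof}

We also need the formal version of $Z_Y$, which is the Cornish--Fisher expansion. Let $R=\sum_{m\ge1}R_ms^m$, where the $R_m$ are indeterminates, and define the formal power series $Z(x,R)=x+\dotsb$ by $\Phi(Z)=J(x,R)$.

\begin{lemma}\label{CF}
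The coefficient of $R_{m_1}\cdots R_{m_n}$ in $Z$ is a polynomial in $x$ of degree at most $1+\sum_i(m_i-2)$. The expansion begins
\[
Z=x-iR_1+xR_2+i(x^2-1)R_3-(x^3-3x)R_4+2xR_1R_3-(4x^3-7x)R_3^2+\dotsb,
\]
and contains no term $R_1^2$.
\end{lemma}

\begin{proof}
For $m\ge1$ we have $\br{s^me^{ixs-s^2/2}}=i^m\mathrm{He}_{m-1}(x)\varphi(x)$, where $\mathrm{He}_m$ is the monic Hermite polynomial. The $n$-th derivative of $\Phi^{-1}$ at $\Phi(x)$ is $\varphi(x)^{-n}$ times a polynomial. So the coefficients are polynomials, and the displayed ones follow by direct calculation.

Fix a monomial and take $Y=C\ang x$. Truncation at $Y$ changes each of the integrals above, and $J(x,0)$, by $O(e^{-Y^2/3})$. The relevant derivatives of $\Phi^{-1}$ are $O(e^{C'x^2})$, where $C'$ depends only on the monomial. If $C$ is large, the coefficients of this monomial in $Z$ and in $Z_Y$ thus differ by $O(e^{-x^2})$. Finally, $\|R\|<\eta$ when the finitely many variables involved satisfy $|R_m|\le c\ang x^{2-m}$. Lemma~\ref{edge} and Cauchy's estimates bound the coefficient in $Z_Y$ by $O(\ang x^{1+\sum(m_i-2)})$.
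\end{proof}

\subsection{Reduction to the boundary}

Until the end of Section~\ref{secBS}, $\Omega$ is a Jordan domain, scaled so that $|\partial\Omega|=2\pi$. Thus $r=\rho$. We put $\eps=1/\rho$ and $D=\rho\Omega$. Let $\Gamma$ be the positively oriented arclength parametrisation of $\partial\Omega$. The curvature $\kappa=\Gamma''/(i\Gamma')$ has mean $1$, and $\kappa^2$ has mean $W$. Define
\[
\Psi(\theta,\theta')=-\int_\theta^{\theta'}\bigl(\Gamma(v)-\Gamma(\theta)\bigr)\overline{\Gamma'(v)}\,dv,\qquad a(\theta,\theta')=\frac{(\theta'-\theta)\sqrt{\Gamma'(\theta)}\sqrt{\Gamma'(\theta')}}{\Gamma(\theta')-\Gamma(\theta)},\qquad \mathcal E=a\,e^{\rho^2\Psi},
\]
using a continuous branch of $\sqrt{\Gamma'}$ on $\R$. The function $a$ is symmetric and $a=1+O((\theta'-\theta)^2)$. Writing $\Psi$ as a double integral over a triangle gives
\begin{equation}\label{herm}
\overline{\Psi(\theta,\theta')}=\Psi(\theta',\theta),\qquad \Re\Psi(\theta,\theta')=-\tfrac12|\Gamma(\theta')-\Gamma(\theta)|^2 .
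\end{equation}
Let $\mathcal H$ be the space of locally square integrable $h$ with $h(\theta+2\pi)=-e^{-2\pi iA}h(\theta)$, normed by the mean of $|h|^2$. The functions $e_k=e^{i\rho x_k\theta}$, $k\in\Z$, form an orthonormal basis. Define
\[
\K h(\theta)=\frac i{2\pi}\int_{\theta-\pi}^{\theta+\pi}\frac{\mathcal E(\theta,\theta')h(\theta')}{\theta'-\theta+i0}\,d\theta' .
\]

\begin{lemma}\label{bdry}
The operator $\K$ is bounded on $\mathcal H$. Outside $\{0,1\}$, its spectrum consists of the eigenvalues of $T_D$, with the same algebraic multiplicities.
\end{lemma}

\begin{proof}
For $g\in\mathcal F$, Green's formula gives
\[
T_Dg(w)=\frac1\pi\int_Dg(v)e^{(w-v)\bar v}\,dm(v)=\frac1{2\pi i}\oint_{\partial D}g(v)\frac{e^{(w-v)\bar v}-1}{w-v}\,dv=:Sg(w).
\]
The right side defines a compact operator $S$ on $L^2(\partial D)$. Its range consists of entire functions of exponential type, and so lies in $\mathcal F$. Let $C_-g$ be the exterior boundary value of $\frac1{2\pi i}\oint g(v)(w-v)^{-1}dv$. This is a bounded projection on $L^2(\partial D)$ which annihilates $\mathcal F$.

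Put $\mathcal T=C_-+S$ and let $\lambda\notin\{0,1\}$. Then $\mathcal T-\lambda$ is Fredholm of index zero. If $(\mathcal T-\lambda)^ng=0$, the identity $C_-\mathcal T=C_-$ gives $C_-g=0$. Hence $(S-\lambda)^ng=0$, and so $g\in\mathcal F$. As $\mathcal T=T_D$ on $\mathcal F$, the generalised eigenspaces of $\mathcal T$ and $T_D$ coincide.

Finally, substitute $g(\rho\Gamma(\theta))=\Gamma'(\theta)^{-1/2}\exp\bigl(\rho^2\int_0^\theta\overline\Gamma\,\Gamma'\bigr)h(\theta)$. Since $\oint_{\partial D}\bar v\,dv=2\pi iA$, this is an isomorphism between $L^2(\partial D)$ and $\mathcal H$. By the Plemelj formula and an integration by parts in the exponent, it transforms $\mathcal T$ into $\K$.
\end{proof}

\subsection{The formal WKB solution}

Let $h=\exp(i\rho\int_0^\theta q)$. After the substitution $\theta'=\theta+\eps s$, we have $\K h(\theta)/h(\theta)=\br{e^{i\zeta s-s^2/2+R(s)}}_{\pi\rho}$ for any $\zeta$, where
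\begin{equation}\label{R}
R(s)=i\int_0^s\bigl(q(\theta+\eps u)-\zeta\bigr)du+\eps^{-2}\Psi(\theta,\theta+\eps s)+\frac{s^2}2+\log a(\theta,\theta+\eps s).
\end{equation}
The last three terms have the Taylor expansion
\begin{equation}\label{taylor}
\frac{i\eps\kappa}6s^3+\frac{\eps^2(\kappa^2+2i\kappa')}{24}(s^2+s^4)+\dotsb .
\end{equation}
The coefficient of $\eps^j$ is a combination of $s^j$ and $s^{j+2}$, with coefficients polynomial in $\kappa$ and its derivatives at $\theta$.

\begin{lemma}\label{formal}
There is a unique formal series $q=\zeta+\sum_{j\ge1}\eps^jq_j(\theta,\zeta)$ such that $Z(\zeta,R)=\zeta$. Each $q_j$ is a polynomial in $\zeta,\kappa,\kappa',\dots$ of degree at most $j+1$ in $\zeta$, and
\[
q_1=\frac{\kappa(\zeta^2-1)}6,\qquad q_2=-\frac{\kappa^2(\zeta^3+2\zeta)}{72}-\frac{i\kappa'\zeta}4 .
\]
For $j\ge2$, the polynomial $\Im q_j$ in the real variable $\zeta$ has degree at most $j-1$.
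\end{lemma}

\begin{proof}
Since $R_1=i(q-\zeta)$, the coefficient of $\eps^j$ in $Z$ is $q_j$ plus an expression in $\kappa,q_1,\dots,q_{j-1}$ and their derivatives. This determines the $q_j$ recursively, and Lemma~\ref{CF} with \eqref{taylor} gives $q_1$ and $q_2$. If $\deg q_l\le l+1$, then the contribution of $q_l$ to the coefficient of $\eps^j$ in $R_m$ has degree at most $j+2-m$. The same is true of the contribution of \eqref{taylor}. By Lemma~\ref{CF} and induction, $\deg q_j\le j+1$. The same count shows that the coefficient of $\eps^j$ in $\eps^nZ_n$, where $Z_n=\partial Z/\partial R_n$, has degree at most $j-1$. Note also that $Z_1=-i+O(\eps)$.

For the last assertion, let $\zeta$ be real and introduce the formal series
\begin{gather*}
g(\theta,s)=e^{i\zeta s-s^2/2+R(s)},\qquad u(\theta)=\exp\Bigl(-\frac2\eps\int_0^\theta\Im q\Bigr)=1+\sum_{j\ge1}\eps^ju_j(\theta),\\
b(\theta,s)=(\bar a/a)(\theta,\theta+\eps s)=\sum_{m\ge0}b_m(\theta)\eps^ms^m .
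\end{gather*}
Here $b_0=1$ and $b_1=0$. The series $u$ represents $|h|^2$, so that $\bar h=u/h$. By \eqref{herm} and the symmetry of $a$,
\[
u(\theta)\,\overline{g(\theta,s)}=(ubg)(\theta+\eps s,-s)\qquad\text{for real }s .
\]
Replace $s$ by $-s$ and apply $\br{\,\cdot\,}$. The left side becomes $u\,\overline{\br g}=u\,\Phi(\zeta)$. Taylor's formula on the right side gives
\[
u\,\Phi(\zeta)=\sum_{n,m\ge0}\frac{(-\partial_\theta)^n}{n!}\Bigl(u\,b_m\,\eps^{n+m}\br{s^{n+m}g}\Bigr).
\]
The term $n=m=0$ cancels the left side. For $n\ge1$ we have $\br{s^ng}=\partial_{R_n}\Phi(Z)=-\varphi(\zeta)Z_n$. Thus
\[
\sum_{n+m\ge1}\frac{(-\partial_\theta)^n}{n!}\bigl(u\,b_m\,\eps^{n+m}Z_{n+m}\bigr)=0 .
\]
The coefficient of $\eps^{j+1}$ is $iu_j'$ plus terms in which a derivative of some $u_l$, with $0\le l<j$ and $u_0=1$, multiplies a polynomial of degree at most $j-l$. As $u_j(0)=0$, induction gives $\deg u_j\le j$. The coefficients of $\log u$ satisfy the same bound, so $\deg\Im q_{j+1}\le j$.
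\end{proof}

We define $Q_0=\zeta$, and $Q_j$ as the mean of $\Re q_j$ over $\theta$ for $j\ge1$.

\subsection{Proof of Theorem~\ref{BS}}\label{secBS}

Fix $\delta\in(0,1)$ and set $X=\rho^{1-\delta}$ and $Y=\rho^{1-\delta/2}$. As $\delta$ is arbitrary, it is enough to treat $|x_k|\le X/4$. By the degree bounds, it is also enough to show that, for every $N$ and all sufficiently large $M$,
\begin{equation}\label{goal}
\zeta_k=x_k+O(\eps\ang{x_k}^2),\qquad \mathcal N_M(\zeta_k)=k-\tfrac12+O(\rho^{-N}).
\end{equation}

\paragraph{Analytic boundaries.} We first reduce to curves $\Gamma$, depending on $\rho$, which extend holomorphically to the strip $|\Im\theta|\le\rho^{-\delta/4}$ with every derivative bounded uniformly in $\rho$, and which satisfy a uniform chord-arc bound.

Take the two curves parallel to $\partial\Omega$ at distance $\rho^{-N-3}$, and truncate their Fourier series at degree $\rho^{\delta/8}$. The truncation error is smaller than any power of $\eps$ in every $C^m$ norm. So the new curves bound domains $\Omega^-\subset\Omega\subset\Omega^+$. All their derivatives are bounded in $|\Im\theta|\le\rho^{-\delta/8}$, and the holomorphic extension of their speed is $1+o(1)$ there. They can therefore be reparametrised by arclength, and scaled to length $2\pi$, in the required strip.

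The associated polynomials $\mathcal N_M^\pm$ differ from $\mathcal N_M$ by $O(\rho^{-N})$ on $[-X,X]$, where $\mathcal N_M'\asymp\rho$. Monotonicity of the eigenvalues gives $\zeta_k^+\le\zeta_k\le\zeta_k^-$. Hence \eqref{goal} for $\Omega^\pm$, in the range $|x_k|\le X/3$, implies \eqref{goal} for $\Omega$. From now on $\Gamma$ is analytic in the above sense.

\paragraph{Quasi-modes.} Let $q^M=\zeta+\sum_{j=1}^M\eps^jq_j$ with $M\ge2$. For real $|x|\le2X$, let $\hat\zeta(x)$ be the complex number near $x$ for which $q^M(\cdot,\hat\zeta(x))$ has mean $x$. Lemma~\ref{formal} and the inverse function theorem give
\begin{equation}\label{zhat}
\hat\zeta=x-\eps\frac{x^2-1}6+O(\eps^2\ang x^3),\qquad \hat\zeta'=1+O(\eps\ang x),\qquad \Im\hat\zeta=O(\eps^2\ang x).
\end{equation}
Choose a real smooth cutoff $\vartheta$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
\[
p(\theta,x)=\vartheta(x/X)\bigl(q^M(\theta,\hat\zeta(x))-x\bigr),\qquad h_k(\theta)=e_k(\theta)\exp\Bigl(i\rho\int_0^\theta p(v,x_k)\,dv\Bigr),\qquad k\in\Z .
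\]
Since $p$ has mean zero, $h_k\in\mathcal H$. We have $p=O(\eps X^2)$ in the strip. For real $\theta$, Lemma~\ref{formal} and \eqref{zhat} give
\begin{equation}\label{pb}
\partial_xp=O(\eps X),\qquad \Im p=O(\eps^2X),
\end{equation}
and these bounds persist after differentiation in $\theta$. In particular, $|h_k|=1+O(\eps X)$ in $C^2$.

\begin{lemma}\label{basis}
The operator $\mathrm V:e_k\mapsto h_k$ is invertible on $\mathcal H$, and $\|\mathrm V^{-1}\|\le2$ for large $\rho$.
\end{lemma}

\begin{proof}
For $k\ne l$ we have $h_k\bar h_l=|h_kh_l|\,e^{i(k-l)(\theta+\beta(\theta))}$, where
\[
\beta(\theta)=\Re\int_0^\theta\frac{p(v,x_k)-p(v,x_l)}{x_k-x_l}\,dv .
\]
By \eqref{pb}, $\beta$ is periodic and $O(\eps X)$ in $C^3$. Change variables to $\theta+\beta(\theta)$ and integrate by parts twice. This gives $\langle h_k,h_l\rangle=O(\eps X|k-l|^{-2})$. Also $\|h_k\|^2=1+O(\eps X)$. By Schur's test, $\|\mathrm V^*\mathrm V-1\|=O(\eps X)=o(1)$. So $\mathrm V$ is injective. It is also surjective, because $\mathrm V-1$ has finite rank.
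\end{proof}

Put $d_k=\Phi(\hat\zeta(x_k))$ if $|x_k|\le X$, and $d_k=1_{x_k<0}$ otherwise.

\begin{lemma}\label{quasi}
Given $N$, if $M$ and $\rho$ are large, then
\[
\|(\K-d_k)h_k\|\le\rho^{-N}|d_k(1-d_k)|\quad\text{for }|x_k|\le X,\qquad \sum_{|x_k|>X}\|(\K-d_k)h_k\|^2\le e^{-X^2/4}.
\]
\end{lemma}

\begin{proof}
By \eqref{herm} and the chord-arc bound, the region $|s|>Y$ contributes $O(e^{-cY^2})$ to $\K h_k/h_k$. This is negligible since $Y\gg X$.

Let $|x_k|\le X$. Freeze $\theta$ and $\zeta=\hat\zeta(x_k)$, and put $x=\Re\zeta$. In $q^M(\cdot,\zeta)$ and in \eqref{R}, regard $\eps$ as a complex variable with $|\eps|\le\eps_*:=\rho^{-\delta/4}/Y=\rho^{\delta/4-1}$. For $|s|\le Y$, the point $\theta+\eps s$ stays in the strip, and
\[
|R(s)|\le C\bigl(\eps_*\ang x^2|s|+\eps_*|s|^3+\eps_*^2|s|^2\bigr).
\]
Thus $\|R+i(\zeta-x)s\|=o(1)$. Write $j(\eps)=J_Y(x,R+i(\zeta-x)s)$. By Lemma~\ref{edge}, $\log(j/(1-j))$ is holomorphic and $O(\rho^2)$ for $|\eps|\le\eps_*$.

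The identity of Lemma~\ref{formal} extends to complex $\zeta$. So the Taylor coefficients of $j$ of orders $0,\dots,M$ are $d_k,0,\dots,0$, up to truncation errors $O(e^{-Y^2/3})$. Since $|d_k(1-d_k)|\ge e^{-CX^2}$, the coefficients of $\log(j/(1-j))$ are $G(\zeta),0,\dots,0$, up to errors $O(e^{-Y^2/4})$. Cauchy's estimate for the Taylor remainder at $\eps=1/\rho$ now gives
\[
j(1/\rho)-d_k=O(\rho^{2-M\delta/4})\,d_k(1-d_k).
\]
This proves the first bound.

Let $|x_k|>X$, and use \eqref{R} with $\zeta=x_k$ and $q=x_k+p(\cdot,x_k)$. Then $R(s)=o(X^2+|s|^2)$ for $|s|\le Y$. Move the part $|\Re s|\le Y/2$ of the contour to $\Im s=X\operatorname{sgn}x_k$. When $x_k<0$ we cross the pole, which contributes $1$. The remaining integral is $O(e^{-X^2/3})$, and hence so is $\|(\K-d_k)h_k\|$.

If $|x_k|>2X$, we also have $h_k=e_k$. The function $v\mapsto(\mathcal E(\theta,\theta+v)-1)/v$ is $O(\rho^4)$ in $C^1[-\pi,\pi]$. One integration by parts gives $\|(\K-d_k)e_k\|=O(\rho^4/|\rho x_k|)$. Summing the square of the smaller of the two bounds gives $O(\rho^4e^{-X^2/3})$, as required.
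\end{proof}

\paragraph{Location of the spectrum.} Let $N\ge4$. Write $\mathrm V^{-1}\K\mathrm V=\K_0+\K_1$, where $\K_0e_k=d_ke_k$. For $|x_k|\le X$, let $\Delta_k$ be the open disk with centre $d_k$ and radius $\rho^{2-N}|d_k(1-d_k)|$.

Suppose that $\lambda$ belongs to none of these disks and that $\min(|\lambda|,|1-\lambda|)\ge e^{-X^2/9}$. There are $O(\rho^2)$ disks. So Lemmas~\ref{basis} and~\ref{quasi} bound the Hilbert--Schmidt norm of $\K_1(\K_0-\lambda)^{-1}$ by
\[
O\bigl(\rho^{-1}+e^{X^2/9-X^2/8}\bigr)=o(1).
\]
Hence $\K_0+\tau\K_1-\lambda$ is invertible for all $\tau\in[0,1]$.

By Lemma~\ref{edge} and \eqref{zhat}, the numbers $g_k=G(\hat\zeta(x_k))$ satisfy $\Im g_k=o(1)$ and $\Re(g_k-g_{k+1})\ge c/\rho$. On $\overline{\Delta_k}$ we have $\log(\lambda/(1-\lambda))=g_k+O(\rho^{2-N})$. The closed disks are therefore disjoint, and they are ordered by the value of $|\lambda/(1-\lambda)|$. Those with $|x_k|\le X/3$ stay at distance more than $e^{-X^2/9}$ from $0$ and $1$.

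The ranks of the Riesz projections do not depend on $\tau$. By Lemma~\ref{bdry}, each disk with $|x_k|\le X/3$ thus contains exactly one eigenvalue of $T_D$, which is simple, and there is no other eigenvalue between these. So there is an integer $\ell=\ell(\rho)$ with $\lambda_{k+\ell}\in\Delta_k$ for all $|x_k|\le X/3$. Inverting $G$, we get
\begin{equation}\label{shift}
\zeta_{k+\ell}=\hat\zeta(x_k)+O(\rho^{2-N}).
\end{equation}

It remains to find $\ell$, for which we use $\tr T_D=A$. The eigenvalues preceding this window number at most $2A$ and are $1-O(e^{-cX^2})$. Those following it have sum $o(1)$, by \eqref{sqrt}. Hence \eqref{zhat} and \eqref{shift} give
\[
A=\ell+\sum_{k\ge1}\Phi(x_k)+\frac1{6\rho}\sum_{k\ge1}(x_k^2-1)\varphi(x_k)+o(1).
\]
By the midpoint rule, the first sum is $\rho\int_{-A/\rho}^\infty\Phi+o(1)=A+o(1)$. The next term tends to $\frac16\int(x^2-1)\varphi=0$. Thus $\ell=0$ for large $\rho$.

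By \eqref{shift}, the mean of $q^M(\cdot,\zeta_k)$ is now $x_k+O(\rho^{2-N})$. Taking real parts gives $\mathcal N_M(\zeta_k)=k-\frac12+O(\rho^{3-N})$. Since $N$ is arbitrary, this proves \eqref{goal}.\qed

\subsection{Proof of Theorem~\ref{main}}

Let $g(\zeta)=f_z(\Phi(\zeta))$. For real $\zeta$, $|\Im z|\le\pi-\delta$ and every $n\ge0$, we claim that
\begin{equation}\label{gb}
|g^{(n)}(\zeta)|\le C_n\ang\zeta^n\ang z\min\bigl(1,e^{|\Re z|-\zeta^2/2}\bigr).
\end{equation}
By symmetry we may assume $\zeta\ge0$. Write $g=\log(1+e^{z+G})-\log(1+e^G)-z\Phi$, and note that $G(\zeta)\le C-\zeta^2/2$. By Lemma~\ref{edge}, $G$ varies by at most $\delta/2$ on a disk of radius $c/\ang\zeta$ about $\zeta$. The bound for $n=0$ therefore holds on this disk, and Cauchy's estimates give the rest. In particular,
\begin{equation}\label{mb}
m_j(z)=O(\ang z^{(j+3)/2}).
\end{equation}

\paragraph{Jordan domains.} Use Theorem~\ref{BS} in the window $|x_k|\le X'=\rho^{1-\delta/4}$, with a large order $M'$. Note that $|z|\ll X'^2$. Outside the window, \eqref{gb} gives $|f_z(\lambda_k)|\le e^{-cX'^2}\sqrt{\lambda_k}$, so these terms are negligible by \eqref{sqrt}.

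Inside the window, we may replace $\zeta_k$ by $\mathcal N_{M'}^{-1}(k-\frac12)$. The total error is $O(\rho^{-M})$ if $M'$ is large. The $n$-th derivative of $\mathcal N_{M'}^{-1}$ is $O(\rho^{-n})$ there, and $g$ and its derivatives are $O(e^{-cX'^2})$ near and beyond the ends of the window. The Euler--Maclaurin formula of order $n$ and \eqref{gb} give
\[
F_r(z)=\int_\R g(\zeta)\,\mathcal N_{M'}'(\zeta)\,d\zeta+O\bigl(\rho^{-M}+\rho^{1-n}\ang z^{(n+3)/2}\bigr).
\]
Since $\ang z^{1/2}/\rho=O(\rho^{-\delta/2})$, the error is $O(\rho^{-M})$ for large $n$. We discard the terms $j>M$ using \eqref{mb}. This proves the theorem, with $P_j=Q_j'$.

\paragraph{General domains.} The components of $\partial\Omega$ bound Jordan domains $\Omega_i$. There are signs $\nu_i$ with $1_\Omega=\sum\nu_i1_{\Omega_i}$ almost everywhere and $\sum\nu_i=\chi$. Any two of the sets $D_i=r\Omega_i$ are disjoint or nested, and their boundaries are at distance at least $cr$. In trace norm,
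\[
\|T_{D_i}T_{D_j}-T_{D_i\cap D_j}\|_1\le e^{-cr^2}\qquad(i\ne j).
\]
Indeed, up to sign and adjoint, this difference is $P1_UP1_{U'}P$, with $U'$ one of the two domains and $\operatorname{dist}(U,U')\ge cr$. Its trace norm is at most $\|1_UP1_{U'}\|_2\|1_{U'}P\|_2$, and the kernel of $P$ has Gaussian decay.

Expanding the product and using $\prod_ie^{\nu_iz1_{D_i}}=e^{z1_{r\Omega}}$, we obtain
\[
\Bigl\|\prod_i\bigl(1+(e^{\nu_iz}-1)T_{D_i}\bigr)-\bigl(1+(e^z-1)T_{r\Omega}\bigr)\Bigr\|_1\le Ce^{C|z|-cr^2}.
\]
The inverse of $1+(e^z-1)T_{r\Omega}$ has norm $O(e^{|\Re z|})$. The two Fredholm determinants thus have ratio $1+O(e^{-c'r^2})$. Taking the logarithms which vanish at $z=0$ gives
\begin{equation}\label{add}
F_r^{\Omega}(z)=\sum_iF_r^{\Omega_i}(\nu_iz)+O(e^{-c'r^2}).
\end{equation}
With the obvious notation, $\sum\rho_i=\rho$ and $\sum W_i/\rho_i=W/\rho$. The theorem follows from the Jordan case and the parity of the $m_j$.\qed

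\section{Proofs of the applications}

\subsection{Proofs of Theorem~\ref{dev} and Corollary~\ref{cor}}

For real $z$ we have $\partial_z^2f_z(\Phi)=e^{z+G}/(1+e^{z+G})^2$. Take $z+G(\zeta)$ as the variable of integration, and use $G(\zeta)\sim-\zeta^2/2$ and $G'(\zeta)\sim-\zeta$ as $\zeta\to+\infty$. Dominated convergence, followed by two integrations in $z$, gives
\begin{equation}\label{masym}
m_j''(z)\sim(2z)^{(j-1)/2},\qquad m_j'(z)\sim\frac{(2z)^{(j+1)/2}}{j+1},\qquad m_j(z)\sim\frac{(2z)^{(j+3)/2}}{(j+1)(j+3)}\qquad(z\to+\infty).
\end{equation}
By Cauchy's formula, the expansion in Theorem~\ref{main} can be differentiated. Taking the order large, we get
\[
F_r''(z)=\rho\Lambda''(z)\bigl(1+O(\ang z^{1/2}/\rho)\bigr),\qquad \Lambda''(z)\asymp\ang z^{-1/2},\qquad |z|\le r^{2-\delta}.
\]
Let $z_0=I'(y)$, so that $\Lambda'(z_0)=y$ and $\ang{z_0}\asymp\ang y^2$. Since $F_r'(0)=0$, the equation $F_r'(z_t)=t$ has a solution $z_t=z_0(1+o(1))$. It satisfies
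\[
\sigma^2:=F_r''(z_t)\sim\rho/I''(y)\ge c\rho^\delta .
\]
Our choice of $M$ ensures that $F_r-F_{r,M}=o(1)$ on $[-r^{2-\delta},r^{2-\delta}]$. Hence $I_r(t)=z_tt-F_r(z_t)+o(1)$.

Tilt the law by $e^{z_t\Xi_r}$. Under the new law $\Prob_t$, the count is still a sum of independent Bernoulli variables, and $\Xi_r-t$ has mean zero and variance $\sigma^2$. Its characteristic function has modulus at most $e^{-2\sigma^2u^2/\pi^2}$ on $[-\pi,\pi]$, and equals $\exp(-\sigma^2u^2/2+O(\sigma^2|u|^3))$ on $[-1,1]$. Fourier inversion gives, uniformly in $j\in\Z$,
\[
\Prob[\Xi_r=t+j]=e^{F_r(z_t)-z_t(t+j)}\,\Prob_t[\Xi_r=t+j]=\frac{e^{F_r(z_t)-z_t(t+j)}}{\sqrt{2\pi}\,\sigma}\Bigl(e^{-j^2/2\sigma^2}+O(\sigma^{-1})\Bigr).
\]
The case $j=0$ is \eqref{point}. If $t/\sqrt r\to+\infty$, then $\sigma\min(z_t,1)\to\infty$, and summing over $j\ge0$ gives the formula for the tail.

For (i), let $|y|=O(\rho^{1/5})$. Then $F_r'(z_0)-t=\frac\chi3m_1'(z_0)+O(\ang y^3/\rho)$, so $z_t-z_0=O(\ang y^3/\rho)=o(1)$. Taylor's formula and Theorem~\ref{main} give
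\[
I_r(t)=\rho I(y)-\frac\chi3m_1(z_0)+\frac{W(3m_2+2m_0)(z_0)}{72\rho}+(1+o(1))\frac{\chi^2m_1'(z_0)^2}{18\rho\,m_0''(z_0)}+o(1).
\]
The terms containing $W$ and $\chi^2$ are $O(1/\rho)$ for bounded $y$. As $|y|\to\infty$, we have $2|z_0|\sim y^2$, and by \eqref{masym} they equal $(W/360+\chi^2/72+o(1))|y|^5/\rho$. This proves (i).

For (ii), we have $|z_t|\sim y^2/2$ and $F_r(z_t)\sim\rho|y|^3/3$. Therefore $I_r(t)\sim\rho|y|^3/6$. This completes the proof of Theorem~\ref{dev}.

For Corollary~\ref{cor}(i), let $P^{(n)}$ be the projection onto the polynomials of degree less than $n$, and $D=\sqrt n\,\Omega$. The operator $1_D(P-P^{(n)})1_D$ is positive. Its trace is at most $\sum_{k>n}\Prob[\mathrm{Poisson}(bn)\ge k]=O(e^{-cn})$, for some $b<1$. As in \eqref{add}, this changes $F_r$ only by an exponentially small amount, which does not affect the proofs above.

Part (ii) follows from $\zeta_k=x_k+O(\ang{x_k}^2/\rho)$ when $|k-A|\le r^{3/2}$, and from the monotonicity of the eigenvalues for the other $k$.\qed

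\subsection{Proof of Theorem~\ref{landau}}

The operator $U=(\bar v-\partial)^\alpha/\sqrt{\alpha!}$ maps $\mathcal F$ unitarily onto the Landau level $\alpha$. It commutes with the magnetic translations $g(v)\mapsto e^{-v\bar w-|w|^2/2}g(v+w)$. The Bernoulli parameters of $\xi_\alpha(D)$ are the eigenvalues $\lambda_k^{(\alpha)}$ of $T_D^{(\alpha)}=U^*1_DU$.

\paragraph{Mod-phi convergence.} The proof of \eqref{add} applies to every level. Also $\Phi_\alpha(-x)=1-\Phi_\alpha(x)$ and $\Upsilon_\alpha$ is even, so the two integrals in the theorem are respectively even and odd in $z$. We may therefore assume that $\Omega$ is a Jordan domain of perimeter $2\pi$.

We use the identity $Ug_1\,\overline{Ug_2}\,e^{-|v|^2}=L_\alpha(-\partial\bar\partial)[g_1\bar g_2e^{-|v|^2}]$; compare \cite{BPR}. It can be checked on monomials at $v=0$ and then translated. It gives
\[
T^{(\alpha)}_Dg(w)=\frac1\pi\int_DL_\alpha(-\partial\bar\partial)H\,dm,\qquad H(v)=g(v)e^{(w-v)\bar v}.
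\]
For $j\ge1$, Green's formula turns $\int_D(\partial\bar\partial)^jH\,dm$ into $\frac1{2i}\oint\partial^j\bar\partial^{j-1}H\,dv$. Let $\tau$ be the unit tangent and $\partial_\tau$ the arclength derivative on $\partial D$. The relations
\[
\bar\partial\partial^nH=(w-v)\partial^nH-n\partial^{n-1}H,\qquad \partial=\bar\tau\partial_\tau-\bar\tau^2\bar\partial
\]
allow us to remove all derivatives from $H$ by integration by parts along $\partial D$. The result is
\begin{equation}\label{Balpha}
T^{(\alpha)}_Dg(w)=\frac1{2\pi i}\oint_{\partial D}g(v)\frac{B(w,v)e^{(w-v)\bar v}-1}{w-v}\,dv .
\end{equation}
By rotation invariance, $B$ is a universal polynomial in $(w-v)\bar\tau$, the curvature of $\partial D$ at $v$ and its derivatives. It equals $1$ when $w=v$. Lemma~\ref{bdry} and its proof therefore apply to $T_D^{(\alpha)}$, with $\mathcal E$ replaced by $\mathcal EB$. We again call the resulting operator $\K$.

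By \eqref{herm} and \eqref{taylor}, there are universal polynomials $B_0,B_1$ such that
\begin{equation}\label{B01}
(\mathcal EB)(\theta,\theta+\eps s)=e^{-s^2/2}\bigl(B_0(s)+\eps\kappa(\theta)B_1(s)\bigr)+\eps^2\mathcal R(\theta,s),\qquad |s|\le\pi\rho .
\end{equation}
Here $\mathcal R(\theta,0)=0$, and $\mathcal R$ and its $s$-derivatives are $O(e^{-cs^2})$.

We identify $B_0$ and $B_1$ on the disk, where the monomials are eigenfunctions. Put $\omega=w/v=e^{-i\eps s}$ and $c_\omega=(1-\omega)(1-\omega^{-1})$. Summing the eigenvalues against $\omega^{k-1}$ in two ways gives
\[
\frac{1-Be^{-(1-\omega)\rho^2}}{1-\omega}=\frac1\pi\int_{|v|<\rho}L_\alpha(-\partial\bar\partial)e^{-(1-\omega)|v|^2}dm=\omega^\alpha\int_0^{\rho^2}L_\alpha(c_\omega u)e^{-(1-\omega)u}\,du .
\]
Repeated integration by parts yields $B=\omega^\alpha\sum_n(1-\omega^{-1})^nL_\alpha^{(n)}(c_\omega\rho^2)$. Combining this with \eqref{taylor}, we find
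\[
B_0=L_\alpha(s^2),\qquad B_1=\tfrac i6s^3L_\alpha(s^2)-is\,(\alpha L_\alpha+L_\alpha')(s^2).
\]
Thus $\br{e^{ixs-s^2/2}B_0}=\Phi_\alpha(x)$ and $\br{e^{ixs-s^2/2}B_1}=\Upsilon_\alpha(x)$.

Now return to a general curve. A smooth cutoff in $\theta'-\theta$ splits off from $\K$ a smooth kernel whose derivatives are all $O(e^{-c\rho^2})$. In the remaining part we insert \eqref{B01} and integrate the error term by parts twice. This gives
\[
\K e_k=\bigl(\Phi_\alpha(x_k)+\eps\kappa\,\Upsilon_\alpha(x_k)+O(\eps^2\ang{x_k}^{-2})\bigr)e_k .
\]
Write $\K=\K_0+\K_1$ with $\K_0e_k=\Phi_\alpha(x_k)e_k$. The error terms define an operator of trace norm $O(\eps)$. Hence $\|\K_1\|=O(\eps)$ and $\|\K_1\|_1=O(1)$.

For $z$ in a compact subset of the strip, $f_z$ is holomorphic in a fixed neighbourhood of $[0,1]$, and it vanishes at $0$ and $1$. Lidskii's theorem and the resolvent expansion give
\[
\sum_kf_z(\lambda_k^{(\alpha)})=\tr f_z(\K)=\tr f_z(\K_0)+\tr\bigl(f_z'(\K_0)\K_1\bigr)+O(\|\K_1\|\,\|\K_1\|_1).
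\]
Since $\kappa$ has mean $1$, the right side equals
\[
\sum_{k\in\Z}\Bigl(f_z(\Phi_\alpha(x_k))+\eps f_z'(\Phi_\alpha(x_k))\Upsilon_\alpha(x_k)\Bigr)+O(\eps).
\]
Both summands are values of Schwartz functions, and Poisson summation proves the first assertion.

\paragraph{Large deviations.} For $g\in\mathcal F$, we have $\bar\partial^{\alpha+1}Ug=0$ and $\bar\partial^\alpha Ug=\sqrt{\alpha!}\,g$. Cauchy's estimates and interior estimates for the elliptic operator $\bar\partial^{\alpha+1}$ give
\[
|Ug(0)|^2\le C\int_{|v|<1}|g|^2d\mu,\qquad |g(0)|^2\le C\int_{|v|<1}|Ug|^2d\mu .
\]
Let $D^+$ and $D^-$ be the outer and inner parallel sets of $D=r\Omega$ at distance $1$. Translating and integrating these inequalities, we obtain
\[
cT_{D^-}\le T_D^{(\alpha)}\le CT_{D^+},\qquad c(1-T_{D^+})\le1-T_D^{(\alpha)}\le C(1-T_{D^-}).
\]
By the min-max principle, there is a constant $b$ such that
\[
G(\zeta_k(D^-))-b\le\log\frac{\lambda_k^{(\alpha)}}{1-\lambda_k^{(\alpha)}}\le G(\zeta_k(D^+))+b\qquad\text{for all }k .
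\]
If $u=\log(p/(1-p))$, then $\log(1+p(e^z-1))=\log(1+e^{z+u})-\log(1+e^u)$, which is monotone in $u$ for real $z$. Therefore $\log\E e^{z\xi_\alpha(D)}$ lies between the two numbers
\[
\log\E e^{(z\pm b)\xi(D^\pm)}-\log\E e^{\pm b\,\xi(D^\pm)} .
\]
We have $|D^\pm|=|D|+O(r)$, and Theorem~\ref{main} applies uniformly to $D^\pm$. With \eqref{masym}, this shows that
\[
\log\E e^{z\Xi_r^{(\alpha)}}\sim\tfrac13\rho\,(2|z|)^{3/2}\qquad\text{for }1\ll|z|\le r^{2-\delta}.
\]
Take $y=t/\rho\to\infty$ and $z=uy^2$ with $u\in\R$ fixed. The limit $(2|u|)^{3/2}/3$ is differentiable on $\R$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $\Xi_r^{(\alpha)}/t$ satisfies a large deviation principle with speed $\rho y^3=t^3/\rho^2$ and rate function $|x|^3/6$. This proves the second assertion.\qed

\end{document}
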